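\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}

\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{teor}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}

\newcommand{\ap}{\approx}
\newcommand{\ol}{\overline}
\newcommand{\rev}{\overleftarrow}
\newcommand{\si}{\sigma}
\newcommand{\ep}{\epsilon}
\newcommand{\G}{\mathrm{G}}
\newcommand{\R}{\mathrm{R}}
\newcommand{\fo}{\mathrm{F}_1}
\newcommand{\foo}{\mathrm{F}_1^1}
\newcommand{\fx}{\mathrm{F}(X)}
\newcommand{\fxm}{\mathrm{F}^1(X)}

\title[Weakly free regular semigroups]{A short construction of the weakly free regular semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Oliveira proved that some regular semigroup $\fo$ weakly generated by one
element maps onto every regular semigroup weakly generated by one element, and
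he later extended this theorem to arbitrary sets of weak generators. We give a
short, self-contained proof of the general statement. Our semigroup consists of
the closed walks at the root of a graded graph, taken modulo rewriting rules
whose left sides cannot overlap. The argument uses neither Green's relations
nor sandwich sets, and it also yields uniqueness and a canonical form. We
finish by checking directly that, for one generator, our semigroup is the one
given by Oliveira's presentation.
\end{abstract}

\maketitle

\section{Introduction}

Two elements $s$ and $t$ of a semigroup are \emph{inverses} of each other if
$sts=s$ and $tst=t$, and a semigroup is \emph{regular} if each of its elements
has an inverse. Regularity does not pass to subsemigroups, so the usual notion
of generation is poorly suited to these semigroups. One says instead that a
regular semigroup $S$ is \emph{weakly generated} by a subset $X$ when the only
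regular subsemigroup of $S$ that contains $X$ is $S$ itself. This notion is
tied to the existence of bifree objects in e-varieties of regular semigroups,
a question studied by Yeh \cite{yeh}.

In \cite{LO23}, Oliveira constructed a regular semigroup $\fo$, weakly
generated by an element $x$, with the following property: whenever a regular
semigroup $S$ is weakly generated by an element $a$, some homomorphism from
$\fo$ onto $S$ takes $x$ to $a$. He had obtained the analogous theorem for sets
of idempotents in \cite{LO22}, and in \cite{LO23b} he carried the proof of
\cite{LO23} over to an arbitrary set $X$. We know of no other proof. Our
purpose is to give a much shorter one, valid for every $X$.

The semigroup $\fo$ is defined in \cite{LO23} by a presentation whose
generators, apart from $x$, $x'$ and $1$, are idempotents indexed by nested
5-tuples. Its canonical forms, the mountains, are reached by a process called
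uplifting of rivers. That process applies only to special words. One must
therefore translate arbitrary words into special ones and prove, by several
inductions, that the outcome is compatible with the defining relations. Weak
generation is then derived from a description of Green's relations and of
certain sandwich sets, and the universal property from further computations
with sandwich sets.

We regard Oliveira's idempotents as the vertices of a graph, and we take as
generators the \emph{edges} of this graph and their formal reverses. These
generators do not belong to the semigroup we are after, which sits inside a
larger monoid as the set of nonempty closed walks at the root. Working in the
larger monoid has three advantages. First, the rewriting rules are the defining
relations, so there is nothing to translate. Second, edges are left invertible,
and weak generation comes down to solving the single equation
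$\ol{v_2}\,y\,v_1=1$, where $v_1$ and $v_2$ are the two edges that enter a
vertex. Third, to map the semigroup into a regular semigroup it is enough to
choose one inverse at each vertex.

Several ingredients are borrowed. Mountains, uplifting, the appeal to Newman's
lemma, and the plan of proving both weak generation and the universal property
one height at a time are due to Oliveira \cite{LO22,LO23}; our Lemma
\ref{forced} takes the place of his result that certain sandwich sets are
singletons. The relation $\ol{e}e=1$ and the forms $p\ol{q}$ are familiar from
the graph inverse semigroups of Ash and Hall \cite{AH}, where $\ol{e}f=0$ for
distinct edges $e$ and $f$. Our rule for $\ol{e}f$ has instead the shape of
Dehornoy's subword reversing \cite{De}. The choice made at each vertex in
Proposition \ref{extend} is the known factorization of an arrow of the Karoubi
envelope of a regular semigroup into a split epimorphism and a split
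monomorphism (see \cite[Theorem 2.3]{Pe}). The only result we use without proof
is Newman's lemma.

Section \ref{sec2} recalls that lemma. In Section \ref{sec3} we define the
graph and the rules, and obtain the canonical form. In Section \ref{sec4} we
introduce the semigroup $\fx$ and show that it is regular and weakly generated
by a copy of $X$. Section \ref{sec5} completes the proof of the main result,
Theorem \ref{main}, and establishes uniqueness. Section \ref{sec6} is not
needed for that proof. It identifies $\fx$ with $\fo$ when $|X|=1$, without
using any result of \cite{LO23}, so that the theorem is also recovered for the
particular presentation given there.

\section{Preliminaries}\label{sec2}

Mappings are written on the right. For a semigroup $S$, we let $S^1$ be $S$
with an identity element adjoined. The free monoid on a set $\Sigma$ of letters
is $\Sigma^*$, and its identity, the empty word, is written $1$.

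Let $\R$ be a set of \emph{rules} $l\to r$ with $l,r\in\Sigma^*$. We write
$w\to w'$ when $w'$ arises from $w$ by replacing an occurrence of the left side
of a rule with its right side. A word \emph{reduces} to every word that can be
reached from it in zero or more such steps, and it is \emph{irreducible} if no
rule applies to it. The equivalence $\ap$ generated by $\to$ is a congruence,
and the quotient $\Sigma^*/{\ap}$ is the monoid with presentation
$\langle\Sigma,\R\rangle$. The class of $w$ is denoted by $[w]$.

Newman's lemma \cite{newman} says the following. \emph{Suppose that there is no
infinite chain $w\to w'\to w''\to\cdots$, and that any two words obtained in
one step from the same word reduce to a common word. Then each $\ap$-class
contains exactly one irreducible word, and all words of the class reduce to
it.}

\section{The presentation $\langle\Sigma,\R\rangle$}\label{sec3}

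\subsection{The graph $\Gamma$}

Fix a nonempty set $X$. We build a directed graph $\Gamma$ whose vertices have
\emph{heights} $0,1,2,\dots$. An edge $e$ starts at $\si(e)$ and ends at
$\tau(e)$, one unit higher. Each vertex $v$ of positive height is created
together with two distinct edges $v_1$ and $v_2$ ending at $v$, and there are
no other edges.
\begin{itemize}
\item[$(i)$] There is one vertex $o$ of height $0$.
\item[$(ii)$] The vertices of height $1$ are the elements $x\in X$. Both $x_1$
and $x_2$ start at $o$.
\item[$(iii)$] For $n\geq 2$, there is a new vertex $v=(e,f)$ of height $n$ for
each ordered pair of distinct edges $e$ and $f$ that start at the same vertex
of height $n-2$. The edge $v_1$ starts at $\tau(e)$, and $v_2$ starts at
$\tau(f)$.
\end{itemize}

For each edge $e$, take a new symbol $\ol{e}$ with $\si(\ol{e})=\tau(e)$ and
$\tau(\ol{e})=\si(e)$. The alphabet $\Sigma$ consists of the edges and of these
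\emph{barred letters}. A \emph{walk} is a word of $\Sigma^*$ in which each
letter starts where the preceding one ends; the empty word counts as a walk
from any vertex to itself. A \emph{loop} is a walk from $o$ to $o$, and an
\emph{uphill} is a walk without barred letters. By induction on the height,
there is an uphill from $o$ to any given vertex. If $p$ is an uphill, then
$\ol{p}$ is the walk obtained by reading $p$ backwards and barring its letters.

A \emph{mountain} is a loop $m=p\ol{q}$, where $p$ and $q$ are uphills from $o$
to the same vertex. This vertex is the \emph{peak} of $m$, and its height is
the \emph{height} of $m$. The \emph{reverse} of $m$ is the mountain
$\rev{m}=q\ol{p}$.

\subsection{The rules and the canonical form}

Let $\R$ consist of the rules
\begin{align}
\ol{e}\,e&\to 1 &&\mbox{for each edge } e,\label{r1}\\
\ol{e}\,f&\to v_1\ol{v_2} &&\mbox{for each vertex } v=(e,f).\label{r2}
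\end{align}
Figure \ref{fig1} shows the second one. Repeated use of the first one gives
\begin{equation}\label{cancel}
\ol{p}\,p\ap 1\quad\mbox{ for every uphill } p.
\end{equation}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[>=stealth]
\node (b) at (0,0) {\small $\si(e)=\si(f)$};
\node (l) at (-1.7,1.3) {\small $\tau(e)$};
\node (r) at (1.7,1.3) {\small $\tau(f)$};
\node (t) at (0,2.6) {\small $v=(e,f)$};
\draw[->] (b) -- node[below left] {\small $e$} (l);
\draw[->] (b) -- node[below right] {\small $f$} (r);
\draw[->] (l) -- node[above left] {\small $v_1$} (t);
\draw[->] (r) -- node[above right] {\small $v_2$} (t);
\end{tikzpicture}
\caption{The lower route $\ol{e}f$ from $\tau(e)$ to $\tau(f)$ is rewritten as
the upper route $v_1\ol{v_2}$.}\label{fig1}
\end{figure}

\begin{lem}\label{nf}
Each $\ap$-class contains exactly one irreducible word, to which all its words
reduce. Moreover:
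\begin{itemize}
\item[$(i)$] A walk reduces only to walks with the same endpoints, and the
irreducible walks are the walks $p\ol{q}$ with $p$ and $q$ uphills.
\item[$(ii)$] If a word $w$ begins with an edge, then $w\not\ap 1$.
\item[$(iii)$] If $e$ and $f$ are edges and $\ol{e}fw$ is a walk with
$\ol{e}fw\ap 1$, then $e=f$.
\end{itemize}
\end{lem}

\begin{proof}
Count the pairs of positions of a word in which a barred letter stands
somewhere to the left of an edge. Each step lowers this number, so there is no
infinite chain of steps. Every left side is a barred letter followed by an
edge, and it belongs to only one rule. Hence two different steps from the same
word act on disjoint factors, and performing both, in either order, gives the
same word. The first assertion now follows from Newman's lemma.

The two sides of a rule are walks with the same endpoints. If $\ol{e}f$ is a
factor of a walk, then $\si(e)=\si(f)$, and so $\ol{e}f$ is the left side of a
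rule. This gives $(i)$. No step alters an edge at the beginning of a word,
which gives $(ii)$. In $(iii)$, if $e\neq f$, then \eqref{r2} turns $\ol{e}fw$
into a word that begins with an edge, contrary to $(ii)$.
\end{proof}

\section{The semigroup $\fx$}\label{sec4}

The classes of the loops form a submonoid $\fxm$ of $\Sigma^*/{\ap}$. By Lemma
\ref{nf}, each of these classes contains exactly one mountain. A nonempty loop
begins with an edge, because no barred letter starts at $o$. By Lemma
\ref{nf}$(ii)$, the classes of the nonempty loops therefore form the semigroup
$$\fx=\fxm\setminus\{[1]\}\,.$$
For $x\in X$ let $\hat{x}=[x_1\ol{x_2}]$. These elements are pairwise distinct,
so $\hat{X}=\{\hat{x}\,|\;x\in X\}$ is a copy of $X$ in $\fx$.

\begin{prop}\label{reg}
The semigroup $\fx$ is regular, and $[\rev{m}]$ is an inverse of $[m]$ for
every mountain $m$.
\end{prop}

\begin{proof}
If $m=p\ol{q}$, then $m\rev{m}m=p\,(\ol{q}q)(\ol{p}p)\,\ol{q}\ap m$ by
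\eqref{cancel}. Interchanging $p$ and $q$ gives $\rev{m}m\rev{m}\ap\rev{m}$.
\end{proof}

Call a mountain \emph{positive} if it has the form $p\,v_1\ol{v_2}\,\ol{q}$,
that is, if it reaches its peak $v$ along $v_1$ and leaves it along $v_2$. The
next lemma is the key to weak generation. It shows that the reverse of a
positive mountain can be recovered from any inverse of it, with the help of
lower mountains.

\begin{lem}\label{forced}
Let $m=p\,v_1\ol{v_2}\,\ol{q}$ be a positive mountain, and let $w$ be a loop
such that $mwm\ap m$. Then $(q\ol{q})\,w\,(p\ol{p})\ap\rev{m}$.
\end{lem}

\begin{proof}
The walk $\ol{q}wp$ goes from $\si(v_2)$ to $\si(v_1)$, two vertices of the
same height. By Lemma \ref{nf}$(i)$, it reduces to a walk $r\ol{t}$ where $r$
and $t$ are uphills of the same length. Multiply $mwm\ap m$ by $\ol{pv_1}$ on
the left and by $qv_2$ on the right. By \eqref{cancel}, we obtain
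$$\ol{v_2}\;r\,\ol{t}\;v_1\ap 1\,,$$
and the left side is a walk.

If $r$ and $t$ were empty, Lemma \ref{nf}$(iii)$ would give $v_2=v_1$. So they
are nonempty, and the same statement gives $r=v_2r'$ for some uphill $r'$. Then
$r'\,\ol{t}\,v_1\ap 1$, and $r'$ is empty by Lemma \ref{nf}$(ii)$. Hence $t$ is
a single edge with $\ol{t}\,v_1\ap 1$, that is, $t=v_1$. Thus
$\ol{q}wp\ap v_2\ol{v_1}$, and it remains to multiply by $q$ on the left and by
$\ol{p}$ on the right.
\end{proof}

\begin{lem}\label{gen}
Let $T$ be a submonoid of $\fxm$ containing $\hat{X}$. Suppose that, for every
positive mountain $m=p\,v_1\ol{v_2}\,\ol{q}$,
\begin{equation}\label{closed}
[m],\,[p\ol{p}],\,[q\ol{q}]\in T\quad\Longrightarrow\quad[\rev{m}]\in T\,.
\end{equation}
Then $T=\fxm$.
\end{lem}

\begin{proof}
We show by induction on the height that $T$ contains the class of every
mountain. The only mountain of height $0$ is $1$. Let $v$ be a vertex of height
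$n\geq 1$, and assume the claim for the mountains of height $n-1$.

Consider first a positive mountain $m=p\,v_1\ol{v_2}\,\ol{q}$. If $n=1$, then
$[m]\in\hat{X}$. If $v=(e,f)$, choose an uphill $r$ from $o$ to $\si(e)$. Then
$$m\ap p\,\ol{e}f\,\ol{q}\ap(p\,\ol{e}\,\ol{r})(rf\,\ol{q})\,,$$
a product of two mountains of height $n-1$. In both cases $[m]\in T$. The
mountains $p\ol{p}$ and $q\ol{q}$ have height $n-1$, so $[\rev{m}]\in T$ by
\eqref{closed}.

Now let $p\ol{q}$ be any mountain with peak $v$. If $p$ and $q$ have different
last edges, then $p\ol{q}$ or its reverse is positive, and we are done.
Otherwise, choose an uphill $r$ from $o$ to $v$ that ends with the other edge
into $v$. Then $p\ol{q}\ap(p\ol{r})(r\ol{q})$, and both factors are covered by
the previous case.
\end{proof}

\begin{prop}\label{weakly}
The only regular subsemigroup of $\fx$ containing $\hat{X}$ is $\fx$.
\end{prop}

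\begin{proof}
Let $S$ be such a subsemigroup, and let $T=S\cup\{[1]\}$. If $[m]\in T$, then
$mwm\ap m$ for some loop $w$ with $[w]\in T$. So \eqref{closed} holds by Lemma
\ref{forced}, and $T=\fxm$ by Lemma \ref{gen}.
\end{proof}

\section{The universal property of $\fx$}\label{sec5}

A \emph{labelling} of $\Gamma$ in a monoid $N$ consists of a homomorphism
$\phi:\Sigma^*\to N$ and an idempotent $\ep_v\in N$ for each vertex $v$, such
that
\begin{itemize}
\item[(L1)] $\ep_{\si(z)}(z\phi)=z\phi=(z\phi)\,\ep_{\tau(z)}$ for each letter
$z\in\Sigma$;
\item[(L2)] $(\ol{e}e)\phi=\ep_{\tau(e)}$ for each edge $e$;
\item[(L3)] $(\ol{e}f)\phi=(v_1\ol{v_2})\phi$ for each vertex $v=(e,f)$.
\end{itemize}

\begin{lem}\label{label}
Each labelling induces a homomorphism $\varphi:\fxm\to N$ with
$[w]\varphi=w\phi$ for all loops $w$.
\end{lem}

\begin{proof}
Equivalent loops reduce, through loops, to the same mountain. So we need only
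check that a step applied to a loop $w$ does not change $w\phi$. For the rule
\eqref{r2} this is (L3). A factor $\ol{e}e$ of $w$ is preceded by some letter
$z$, since $w$ begins with an edge. Then $\tau(z)=\tau(e)$, and
$(z\ol{e}e)\phi=(z\phi)\,\ep_{\tau(z)}=z\phi$ by (L2) and (L1).
\end{proof}

\begin{prop}\label{extend}
For every mapping $\alpha$ from $X$ to a regular semigroup $S$, there is a
homomorphism $\varphi:\fx\to S$ with $\hat{x}\varphi=x\alpha$ for all $x\in X$.
\end{prop}

\begin{proof}
We construct a labelling in $S^1$ that sends all letters into $S$, by recursion
on the height. Put $\ep_o=1$. Let $v\neq o$, and suppose that the lower
vertices and the letters joining them have been labelled in accordance with
(L1)--(L3). Set
$$s=x\alpha\;\mbox{ if } v=x\in X,\qquad
s=(\ol{e}f)\phi\;\mbox{ if } v=(e,f)\,,$$
and write $\lambda=\ep_{\si(v_1)}$ and $\mu=\ep_{\si(v_2)}$. Then
$\lambda s=s=s\mu$, trivially in the first case and by (L1) in the second.
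Choose an inverse $t$ of $s$ in $S$. Then $s'=\mu t\lambda$ is also an inverse
of $s$ in $S$, and $\mu s'=s'=s'\lambda$. Define
$$\ep_v=v_1\phi=\ol{v_1}\phi=ss',\qquad v_2\phi=s',\qquad \ol{v_2}\phi=s\,.$$
For the four new letters, (L1) holds because $ss'$ is idempotent and
$$\lambda(ss')=ss'=(ss')\lambda,\qquad \mu s'=s'=s'(ss'),\qquad
(ss')s=s=s\mu\,.$$
Next, $(\ol{v_1}v_1)\phi=ss'=(\ol{v_2}v_2)\phi$, which is (L2). Finally,
$(v_1\ol{v_2})\phi=ss's=s$. This is (L3) if $v=(e,f)$, and it says that
$(x_1\ol{x_2})\phi=x\alpha$ if $v=x$. The homomorphism provided by Lemma
\ref{label} thus maps $\fx$ into $S$ and $\hat{x}$ to $x\alpha$.
\end{proof}

We have arrived at the main theorem of \cite{LO23} (for $|X|=1$) and of
\cite{LO23b}.

\begin{teor}\label{main}
For every nonempty set $X$, the semigroup $\fx$ is regular and weakly generated
by $\hat{X}$. If $S$ is a regular semigroup weakly generated by the image of a
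mapping $\alpha:X\to S$, then there is a homomorphism from $\fx$ onto $S$ that
takes $\hat{x}$ to $x\alpha$ for all $x\in X$.
\end{teor}

\begin{proof}
The first assertion combines Propositions \ref{reg} and \ref{weakly}. The image
of the homomorphism of Proposition \ref{extend} is a regular subsemigroup of
$S$ containing $X\alpha$, so it is $S$.
\end{proof}

The lemmas of Section \ref{sec4} also show that these properties determine
$\fx$. Indeed, any semigroup that has them satisfies the hypothesis of the
following result.

\begin{prop}\label{unique}
Let $S$ be a regular semigroup weakly generated by $X$. Then every homomorphism
$\psi:S\to\fx$ with $x\psi=\hat{x}$ for all $x\in X$ is an isomorphism.
\end{prop}

\begin{proof}
Theorem \ref{main} gives a surjective homomorphism $\varphi:\fx\to S$ with
$\hat{x}\varphi=x$. It suffices to show that $\eta=\varphi\psi$ is the identity
mapping. Put $[1]\eta=[1]$, and let $T$ be the submonoid of $\fxm$ formed by
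the fixed points of $\eta$. It contains $\hat{X}$. To verify \eqref{closed},
suppose that $\eta$ fixes $[m]$, $[p\ol{p}]$ and $[q\ol{q}]$, and write
$[\rev{m}]\eta=[w]$ with $w$ a loop. Applying $\eta$ to $m\rev{m}m\ap m$ and to
$(q\ol{q})\rev{m}(p\ol{p})\ap\rev{m}$, we get $mwm\ap m$ and
$(q\ol{q})w(p\ol{p})\ap w$. Hence $w\ap\rev{m}$ by Lemma \ref{forced}. Lemma
\ref{gen} now gives $T=\fxm$.
\end{proof}

\section{Identifying $\fx$ with $\fo$}\label{sec6}

Let $X=\{x\}$. Proposition \ref{unique} and the results of \cite{LO23} together
imply that $\fx$ is isomorphic to $\fo$. Here we obtain the isomorphism from
the definition of $\fo$ alone.

\subsection{The presentation of $\fo$}

We first restate that definition \cite[Sections 3.1--3.3]{LO23}. The set
$\{1,x,x'\}$ carries the involution $'$ that fixes $1$ and exchanges $x$ and
$x'$. Call $(g^l,g^{la})$ and $(g^r,g^{ra})$ the \emph{sides} of a 5-tuple
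$g=(g^l,g^{la},g^c,g^{ra},g^r)$. The set $\G_1$ has the single element
$g_{xx'}=(1,1,x,x',1)$. For $n\geq 2$, the set $\G_n$ consists of the tuples
\begin{equation}\label{tuple}
g=(h,b',c,a',k)
\end{equation}
such that $h,k\in\G_{n-1}$, $(c,b)$ is a side of $h$, $(c,a)$ is a side of $k$,
and $(h,b)\neq(k,a)$. (The cases $h=k$ and $h\neq k$ give the sets called
$\G_{n,e}$ and $\G_{n,d}$ in \cite{LO23}.) In particular, the two sides of a
tuple are always different.

Let $W$ be the free monoid on $x$, $x'$ and all these tuples. The symbol $1$,
which stands for the identity element in \cite{LO23}, is read as the empty
word. The monoid $\foo$ is the quotient of $W$ by the relations
\begin{equation}\label{rhoe}
xx'x=x,\qquad x'xx'=x',\qquad g_{xx'}=xx',\qquad g^2=g
\end{equation}
for all tuples $g$, and the relations
\begin{equation}\label{rhos}
c\,b\,h\,b'g=g,\qquad g\,a\,k\,a'c=g,\qquad k\,a'g\,b\,h=k\,a'c\,b\,h
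\end{equation}
for all $g$ as in \eqref{tuple}. Removing the identity from $\foo$ leaves
$\fo$.

To compare this with $\Gamma$, we attach a symbol $g_v$ to each vertex $v$ and
an element $a_z\in\{1,x,x'\}$ to each letter $z$. Put $g_o=1$, $g_x=g_{xx'}$,
$a_{x_1}=1$ and $a_{x_2}=x'$. For $v=(e,f)$, put
$$g_v=(g_{\tau(f)},a_f',g_{\si(e)},a_e',g_{\tau(e)}),\qquad
a_{v_1}=a_e',\qquad a_{v_2}=a_f'\,.$$
For barred letters, put $a_{\ol{e}}=a_e'$. The sides of $g_v$ are the pairs
$(g_{\si(v_i)},a_{v_i})$ for $i=1,2$. By induction on $n\geq 1$, the mapping
$v\mapsto g_v$ is a bijection from the vertices of height $n$ onto $\G_n$.
Indeed, if this holds up to $n$, then choosing an edge that ends at height $n$
amounts to choosing a tuple of $\G_n$ and one of its sides. The conditions on
\eqref{tuple} then describe exactly an ordered pair of distinct such edges with
the same start.

Define a homomorphism $\phi:\Sigma^*\to W$ by
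$z\phi=g_{\si(z)}\,a_z\,g_{\tau(z)}$ for $z\in\Sigma$. In the presence of
\eqref{rhoe}, the relations \eqref{rhos} for $g=g_v$, where $v=(e,f)$, are
equivalent to
\begin{equation}\label{rhos2}
(fv_2)\phi=g_v,\qquad(\ol{v_1}\,\ol{e})\phi=g_v,\qquad
(v_1\ol{v_2})\phi=(\ol{e}f)\phi\,.
\end{equation}

\subsection{An isomorphism from $\fx$ to $\fo$}

For each vertex $v$ we define two uphills $p_v$ and $q_v$ from $o$ to $v$. Let
$p_o=q_o=1$, $p_x=q_x=x_1$, and
$$p_v=p_{\si(e)}\,f\,v_2,\qquad q_v=q_{\si(e)}\,e\,v_1\qquad
\mbox{for } v=(e,f)\,.$$
The mountain $p_v\ol{q_v}$ corresponds to the word $\beta_1(g_v)$ of
\cite{LO23}. Since $\ol{v_1}\,\ol{e}fv_2\ap\ol{v_1}v_1\ol{v_2}v_2\ap 1$,
induction gives $\ol{q_v}\,p_v\ap 1$ for all $v$.

\begin{prop}\label{iso}
There is an isomorphism $\varphi:\fxm\to\foo$ with $\hat{x}\varphi=x$.
\end{prop}

\begin{proof}
We first compute in $\foo$, and claim that $\phi$ and the idempotents
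$\ep_v=g_v$ form a labelling. Condition (L1) is clear, and (L3) is part of
\eqref{rhos2}. For the edges $x_1$ and $x_2$, (L2) reads $g_xg_x=g_x$ and
$g_x\,xx'g_x=g_x$, which follow from \eqref{rhoe}. For $v=(e,f)$, write $g=g_v$
as in \eqref{tuple}. As $c$ is idempotent, \eqref{rhos} gives $cg=g=gc$. Hence
$$(\ol{v_1}v_1)\phi=g\,aka'g=(g\,aka'c)\,g=g,\qquad
(\ol{v_2}v_2)\phi=g\,bhb'g=g\,(c\,bhb'g)=g\,.$$
This proves the claim, and Lemma \ref{label} yields a homomorphism
$\varphi:\fxm\to\foo$. By \eqref{rhoe}, it takes $[x_1\ol{x_2}]$ to $x$ and
$[x_2\ol{x_1}]$ to $x'$. By \eqref{rhos2}, (L1) and induction,
$p_v\phi=g_v=\ol{q_v}\phi$, so it takes $[p_v\ol{q_v}]$ to $g_v$. Thus
$\varphi$ is surjective.

In the other direction, define a homomorphism $\theta:W\to\Sigma^*$, whose
values are loops, by
$$x\theta=x_1\ol{x_2},\qquad x'\theta=x_2\ol{x_1},\qquad
g_v\theta=p_v\ol{q_v}\,.$$
We show by induction on the height that
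\begin{equation}\label{letter}
\ol{q_{\si(z)}}\,(a_z\theta)\,p_{\tau(z)}\ap z\quad\mbox{ for all }
z\in\Sigma\,.
\end{equation}
For $z=x_1,\,x_2,\,\ol{x_1},\,\ol{x_2}$, the left side is $x_1$,
$x_2\ol{x_1}x_1$, $\ol{x_1}$, $\ol{x_1}x_1\ol{x_2}$, respectively, so
\eqref{letter} holds. Let $v=(e,f)$. For $z=v_1,\,v_2,\,\ol{v_1},\,\ol{v_2}$ we
have $a_z=a_{\ol{e}},\,a_{\ol{f}},\,a_e,\,a_f$, respectively. Expanding $p_v$
or $\ol{q_v}$, and using \eqref{letter} for $\ol{e}$, $\ol{f}$, $e$, $f$, we
find that the left side is equivalent to
$$\ol{e}\,(fv_2),\qquad\ol{f}\,(fv_2),\qquad(\ol{v_1}\,\ol{e})\,e,\qquad
(\ol{v_1}\,\ol{e})\,f\,,$$
respectively. In each case this word reduces to $z$.

From \eqref{letter} and $\ol{q_v}\,p_v\ap 1$ we obtain
\begin{equation}\label{walk}
w\phi\theta\ap p_u\,w\,\ol{q_v}\quad
\mbox{ for each nonempty walk $w$ from $u$ to $v$.}
\end{equation}
By \eqref{walk} and the definition of $p_v$ and $q_v$, the mapping $\theta$
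sends the two sides of each relation in \eqref{rhos2} to equivalent words. The
same holds for \eqref{rhoe}, by \eqref{r1} and $\ol{q_v}\,p_v\ap 1$. So
$\theta$ induces a homomorphism $\psi:\foo\to\fxm$. Taking $u=v=o$ in
\eqref{walk} shows that $\varphi\psi$ is the identity mapping, whence $\varphi$
is injective.
\end{proof}

Two words $w,w'\in W$ are therefore equal in $\foo$ precisely when $w\theta$
and $w'\theta$ reduce to the same mountain, and this can be tested effectively.
Together with Theorem \ref{main}, this gives Oliveira's result in its original
form.

\begin{cor}
The semigroup $\fo$ is regular, it is weakly generated by $x$, and its
presentation has decidable word problem. If a regular semigroup $S$ is weakly
generated by an element $a$, then some homomorphism from $\fo$ onto $S$ takes
$x$ to $a$.
\end{cor}

\end{document}
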